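\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Id}{{\mathrm I}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\bf R}}
\renewcommand{\S}{{\bf S}}
\newcommand{\M}{{\bf M}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Weak and strong uniqueness for matrix-valued Bessel processes}
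\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larsson constructed a Bessel process with parameter $\delta>0$ on the $d\times d$ matrices with nonnegative determinant, and proved Markov uniqueness for its generator. We show that the martingale problem is well posed from every starting point and that the process is strongly Feller, as he conjectured. Pathwise uniqueness holds for all $\delta>0$ from every matrix of rank at least $d-1$. From a matrix of co-rank $n\ge2$ there is a transition at $\delta\asymp n^2$: for a universal constant $C_0$, pathwise uniqueness holds if $\delta\ge C_0n^2$, while no strong solution exists if $n\le\delta\le n^2/C_0$. For the Wishart equation with parameter $\alpha$ we prove pathwise uniqueness from every starting point if $\alpha\ge d$, and from every matrix of rank at least $d-1$ in the whole range $\alpha\ge d-1$.
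\end{abstract}

\section{Introduction and preliminaries}

Let $\M^d$ denote the real $d\times d$ matrices, with $x\bullet y=\tr(x^\top y)$ and $\|x\|^2=x\bullet x$. The matrix-valued Bessel process ${\rm BESM}(\delta,d)$, $\delta>0$, was introduced by Larsson~\cite{La}. It lives on $E=\{x\in\M^d:\det x\ge0\}$ and has the generator
\[
\Lcal f=\tfrac12\Delta f+\kappa\,x^{-\top}\bullet\nabla f,\qquad \kappa=\frac{\delta-1}2,
\]
on the domain $\Dcal=\{f\in C^2_c(E):x^{-\top}\bullet\nabla f\text{ is bounded}\}$. Here $x^{-\top}=(x^{-1})^\top$, with $x^{-1}=0$ for singular $x$. For $\delta>1$ the process solves
\begin{equation}\label{eq:SDE}
dX_t=dW_t+\kappa X_t^{-\top}dt,
\end{equation}
where $W$ is a Brownian motion in $\M^d$. For every $\delta>0$, the law of $X^\top X$ is that of Bru's Wishart process~\cite{Bru} with $\alpha=d-1+\delta$. This is the solution, in the cone $\S^d_+$ of positive semidefinite matrices, of
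\begin{equation}\label{eq:WIS}
dZ_t=\sqrt{Z_t}\,dW_t+dW_t^\top\sqrt{Z_t}+\alpha\Id\,dt.
\end{equation}

The main result of~\cite{La} is Markov uniqueness: exactly one symmetric sub-Markovian semigroup on $L^2(E,(\det x)^{\delta-1}dx)$ has a generator extending $(\Lcal,\Dcal)$. This identifies the process among symmetric Markov processes, and only outside an exceptional set of starting points. It says nothing, for instance, about the process started from $0$ when $d\ge2$. Strong solutions are obtained in~\cite{La} for $\delta\ge2$ and nonsingular starting points, in which case the boundary is never reached. Larsson conjectured that the process is strongly Feller, and asked whether \eqref{eq:SDE} and~\eqref{eq:WIS} have strong solutions for all $\delta>1$.

Global strong solutions of~\eqref{eq:WIS} are likewise known for $\alpha\ge d+1$ and nonsingular starting points~\cite{Bru,MPS}. Graczyk and Ma\l ecki~\cite{GM} proved pathwise uniqueness for the equations of the eigenvalues and eigenvectors, starting from distinct eigenvalues. They conjectured it for~\eqref{eq:WIS} itself when $\alpha\ge d-1$.

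We prove three results. First, for all $\delta>0$ the martingale problem for $(\Lcal,\Dcal)$ has exactly one solution from {\em every} $x\in E$, no symmetry or Markov property being assumed. The transition function is H\"older continuous in total variation, which confirms Larsson's conjecture (Theorem~\ref{T:law}).

Second, pathwise uniqueness holds for all $\delta>0$ if $\rk x\ge d-1$. It holds for the Wishart equation under the same rank condition for all $\alpha\ge d-1$, and with no rank condition for $\alpha\ge d$ (Theorem~\ref{T:PU}). This answers Larsson's question for Wishart processes. It also proves the conjecture of Graczyk and Ma\l ecki for a class of starting points that contains all those with distinct eigenvalues.

Third, the rank condition cannot be removed for~\eqref{eq:SDE}. There is a universal constant $C_0$ such that \eqref{eq:SDE} has a unique strong solution from every point of $E$ if $\delta\ge C_0d^2$, and has no strong solution from some points if $4C_0\le\delta\le d^2/C_0$ (Theorem~\ref{T:low} and Corollary~\ref{C:low}). So in high dimension the answer to Larsson's question for~\eqref{eq:SDE} is negative if all starting points are allowed, and $d^2$ is the correct order of the threshold.

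We do not compute $C_0$, and we do not decide strong existence from points of co-rank at least two outside the two ranges in Theorem~\ref{T:low}. For the Wishart equation the case $d-1\le\alpha<d$, $\rk Z_0\le d-2$, remains open.

Let us relate the methods to earlier work. Pathwise uniqueness for multidimensional square-root diffusions at an attainable smooth boundary was studied by Swart~\cite{Sw} and DeBlassie~\cite{DeB}. Their estimates need a sufficiently strong inward drift, as do those in the recent work~\cite{XX} on catalytic branching diffusions. Lemma~\ref{L:bdry} needs no such condition. It combines a regularization in the spirit of Yamada and Watanabe~\cite{YW} with a logarithmic estimate. At points of low rank we pass to logarithmic time, where the issue becomes the sign of a Lyapunov exponent. A positive exponent of the rescaled equation was recently used by Luo and Zhao~\cite{LZ} to construct critical drifts without strong solutions; see~\cite{HR} for other examples with additive noise. The passage from a negative exponent to synchronization follows the scheme of Flandoli, Gess and Scheutzow~\cite{FGS}, and estimating exponents by functions on the sphere goes back to Khasminskii~\cite{Kh}. In our problem the drift is prescribed, and the main task is to determine the sign. This rests on an exact cancellation for the derivative of the polar factor of $X$, see~\eqref{eq:Gq}.

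We use the following notation and facts.

\begin{itemize}
\item We set $\Omega=\Omega_d=\{x\in\M^d:\det x>0\}$ and $E'=\{x\in E:\rk x\ge d-1\}$. Singular values are written $\sigma_1\ge\dots\ge\sigma_d$. The maps $x\mapsto RxR'$ with $R,R'\in SO(d)$ preserve $E$ and $\Lcal$, so any given point of $E$ may be assumed diagonal with entries $\sigma_i$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\item We write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$. For positive definite $P$, $T_P$ is the inverse of the map $h\mapsto\{P,h\}$. The letter $B$ denotes a matrix with independent standard normal entries, $B_s$ and $B_a$ are its (independent) symmetric and skew-symmetric parts, and $\E_B$ is the average over $B$. The coefficients of $dt$ and $dW$ in an It\^o process are called its drift and volatility.

\item For $\alpha\ge d-1$, equation~\eqref{eq:WIS} has a weak solution from each point of $\S^d_+$, unique in law~\cite{Bru,CFMT}. Eigenvalues that are initially distinct never collide~\cite{Bru,GM}, and for $\alpha\ge d+1$ a nonsingular solution stays nonsingular~\cite{Bru}. For $\alpha>d-1$ and $t>0$, $Z_t$ has a Lebesgue density~\cite{DDMY}. Thus, by the Markov property, for $\alpha>d-1$ we have almost surely
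\begin{equation}\label{eq:rank}
\rk Z_t\ge d-1\text{ for all }t>0,\quad\text{and}\quad\rk Z_t=d\text{ for all }t>0\text{ if }\alpha\ge d+1.
\end{equation}
The first assertion also holds if $\alpha=d-1$ and $\rk Z_0\ge d-1$, because the eigenvalues again separate immediately. This follows from ellipticity if $Z_0$ is nonsingular, and otherwise from the representation $Z=N^\top N$ with a $(d-1)\times d$ Brownian matrix $N$.

\item For $n\le d$ we identify $\M^n$ with the lower right block of $\M^d$ and let $\Pi$ be the orthogonal projection onto it. Elements of $\M^n$ are inverted within $\M^n$. In the corresponding block decomposition, ${\sf s}(y)=\Pi y-y_{21}y_{11}^{-1}y_{12}$ is the Schur complement, and $\Pi(y^{-1})={\sf s}(y)^{-1}$. The block inversion formula gives the following.

\begin{lemma}\label{L:block}
Let $y_j=a_j+w_j$, where $w_j\to w$ and $a_j$ is diagonal with its first $d-n$ entries tending to $+\infty$ and the others equal to zero. Then ${\sf s}(y_j)\to\Pi w$, and $\det y_j$ has the sign of $\det{\sf s}(y_j)$ for large $j$. If $\Pi w$ is invertible, then $y_j^{-1}\to(\Pi w)^{-1}$. If $y_j\in\Omega$ and $\liminf\|y_j^{-1}\|<\infty$, then $\Pi w\in\Omega_n$.
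\end{lemma}
\end{itemize}

Section~\ref{S:DE} defines solutions and constructs them from every point. Pathwise uniqueness is treated in Section~\ref{S:PU}, and uniqueness in law in Section~\ref{S:law}. Starting points of low rank are the subject of Section~\ref{S:low}, which relies on two Lyapunov functions built in Section~\ref{S:Lyap}. Appendix~\ref{A:polar} contains the It\^o calculus for the polar factor.

\section{Definition and existence}\label{S:DE}

For $\delta<1$ the process is not a semimartingale~\cite{La}, so we formulate the equation by means of test functions. Filtrations satisfy the usual conditions.

\begin{definition}
A continuous adapted $E$-valued process $X$ {\em solves the martingale problem} if $f(X_t)-\int_0^t\Lcal f(X_s)ds$ is a martingale for every $f\in\Dcal$. It {\em solves the ${\rm BESM}(\delta,d)$ equation} driven by a Brownian motion $W$ of the same filtration if
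\begin{equation}\label{eq:BESM}
f(X_t)=f(X_0)+\int_0^t\nabla f(X_s)\bullet dW_s+\int_0^t\Lcal f(X_s)ds,\qquad f\in\Dcal.
\end{equation}
A solution with deterministic $X_0$ is {\em strong} if it is adapted to the augmented filtration of $W$.
\end{definition}

Both notions are invariant under the scaling $X_t\mapsto\lambda^{-1}X_{\lambda^2t}$. Multiplying by cutoff functions of $\|x\|^2$, they extend, with local martingales, to the algebra $\Dcal_{\rm loc}$ of all $f\in C^2(E)$ for which $x^{-\top}\bullet\nabla f$ is locally bounded. This algebra contains all smooth functions of $z=x^\top x$. On these, $\Lcal$ acts as the generator of~\eqref{eq:WIS}, with $\alpha=d-1+\delta$ on $\Omega$ and $\alpha=d$ on $\partial E$.

It also contains the entries of $\Theta(x)=xx^\top x$, and on $\Omega$ we have
\begin{equation}\label{eq:poly}
\Lcal\Theta(x)=(2d+1+3\kappa)x,\qquad\Lcal(\det x)^2=\delta\|\adj x\|^2.
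\end{equation}
The map $\Theta$ cubes the singular values and is injective. At a diagonal matrix, its differential is self-adjoint with eigenvalues $3\sigma_i^2$ and $\sigma_i^2+\sigma_j^2\pm\sigma_i\sigma_j$, $i<j$.

\begin{lemma}\label{L:apriori}
Every solution of the martingale problem satisfies the following bounds, with constants depending only on $d$, $\delta$ and $p$.
\begin{enumerate}
\item $\E\|X_t-X_s\|^p\le C|t-s|^{p/2}$ for $p\ge1$.
\item $\E\int_0^1\log(1+\sigma_d(X_t)^{-2})dt\le C$. In particular, $X$ spends zero time on $\partial E$, and $X^\top X$ is a Wishart process with $\alpha=d-1+\delta$.
\item If $\delta>1$, then $\E\int_0^1\|X_t^{-1}\|dt\le C$.
\item If $\delta>10$, then $\E\|X_t^{-1}\|^8\le Ct^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $F(x)=x-x(\Id+z)^{-1}$. The bounded function $x(\Id+z)^{-1}$ is a block of the real part of the resolvent of $\left(\begin{smallmatrix}0&x\\x^\top&0\end{smallmatrix}\right)$ at $\sqrt{-1}$. Hence its first two derivatives are bounded by $C/(1+\sigma_d)$. Moreover, $F$ acts on singular values by $\phi(\sigma)=\sigma^3/(1+\sigma^2)$, so its derivative in the direction $x^{-\top}$ has singular values $\phi'(\sigma_i)/\sigma_i$. Thus the entries of $F$ lie in $\Dcal_{\rm loc}$, and
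\begin{equation}\label{eq:F}
\|F(x)-x\|+\|DF(x)\|\le C,\qquad\|\Lcal F(x)\|\le C/(1+\sigma_d).
\end{equation}
This gives (i) for $|t-s|=1$, and scaling gives the general case.

(ii): Let $\lambda_i=\sigma_i^2$ and $g=(z+s\Id)^{-1}$. On $\Omega$,
\begin{equation}\label{eq:logdet}
\Lcal\log\det(z+s\Id)=\alpha\tr g-\tr(zg^2)-\tr g\,\tr(zg)\ge\sum_i\Big(\frac{\delta}{\lambda_i+s}-\frac{2\lambda_i}{(\lambda_i+s)^2}\Big),
\end{equation}
and on $\partial E$ this holds with $\delta=1$. The gradient $2xg$ has norm at most $\sqrt{d/s}$. Therefore $f_\eps=\int_\eps^1\log\det(z+s\Id)ds$ is $2\sqrt d$-Lipschitz, and
\[
\Lcal f_\eps\ge(\delta\wedge1)\log\frac{\lambda_d+1}{\lambda_d+\eps}-2d.
\]
By (i), $\E\int_0^1\Lcal f_\eps(X_t)dt\le C$. Now let $\eps\downarrow0$.

(iii): The function $h_\eps=\tr(z+\eps\Id)^{1/2}$ is the nuclear norm of $x$ stacked on $\sqrt\eps\,\Id$, so it is convex and $\sqrt d$-Lipschitz. Hence $\Lcal h_\eps\ge\kappa\tr(z+\eps\Id)^{-1/2}$ on $\Omega$, and we conclude as in~(ii).

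(iv): Let $h=\det(\Id+z^{-1})^4\ge\|x^{-1}\|^8$. Then $\|\nabla\log h\|^2\le64\tr z^{-1}$, and the identity in~\eqref{eq:logdet} for $s=0$ and $s=1$ yields
\[
\Lcal h\le h\big(4\alpha d-4(\delta-10)\tr z^{-1}\big)\le Ch-ch^{1+1/(4d)}.
\]
Consequently $(\partial_t+\Lcal)(t^{4d+1}h)\le C$ on $[0,1]\times\Omega$. The process $(X_{1+t})_{t\ge0}$ stays in $\Omega$ by~\eqref{eq:rank}, so localization and Fatou's lemma give $\E h(X_2)\le C$. Scaling completes the proof.
\end{proof}

\begin{proposition}\label{P:ex}
Let $\delta>0$.
\begin{enumerate}
\item The martingale problem has a solution from every $x\in E$. Any sequence of solutions whose initial laws converge to the point mass at $x$ is tight, and its limit points are solutions from $x$.
\item Every solution of the martingale problem satisfies~\eqref{eq:BESM} for a unique Brownian motion $W$, and $W$ is a functional of $X$.
\item For $\delta>1$, equation~\eqref{eq:BESM} is equivalent to~\eqref{eq:SDE} with absolutely integrable drift.
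\end{enumerate}
\end{proposition}

\begin{proof}
(i): Tightness follows from Lemma~\ref{L:apriori}(i). By Lemma~\ref{L:apriori}(ii) and Fatou's lemma, limit points spend zero time on $\partial E$. Since $\Lcal f$ is bounded and continuous on $\Omega$ for $f\in\Dcal$, they are solutions. By \cite[Section~2 and Lemma~3.1]{La}, there is a conservative diffusion on $E$ which, for each $f\in\Dcal$, has the required martingale property from almost every point. This provides a solution for each absolutely continuous initial law, and we let these laws converge to the point mass at $x$.

(ii): Let $M^f$ be the local martingale part of $f(X)$. Since $\Dcal_{\rm loc}$ is an algebra, $d\langle M^f,M^g\rangle=(\nabla f\bullet\nabla g)(X)dt$. The differential $D\Theta$ is invertible on $\Omega$, so the only candidate is $W=\int D\Theta(X)^{-1}dM^\Theta$. It is a Brownian motion by L\'evy's theorem, and $M^f-\int\nabla f(X)\bullet dW$ has zero quadratic variation.

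(iii): One direction is It\^o's formula. For the other, apply~\eqref{eq:BESM} to $F_\eps=\eps F(\cdot/\eps)$, which converges to the identity uniformly and in $C^2_{\rm loc}(\Omega)$. By~\eqref{eq:F}, $\|DF_\eps\|\le C$ and $\|\Lcal F_\eps\|\le C\|x^{-1}\|$ on $\Omega$. Lemma~\ref{L:apriori}(iii) and dominated convergence give~\eqref{eq:SDE}.
\end{proof}

\section{Pathwise uniqueness and Wishart processes}\label{S:PU}

\begin{theorem}\label{T:PU}
Pathwise uniqueness holds, and a strong solution exists, for
\begin{enumerate}
\item the ${\rm BESM}(\delta,d)$ equation, if $\delta>0$ and $\rk X_0\ge d-1$;
\item the Wishart equation, if $\alpha\ge d-1$ and $\rk Z_0\ge d-1$;
\item the Wishart equation, if $\alpha\ge d$ and $Z_0\in\S^d_+$ is arbitrary.
\end{enumerate}
For $\alpha\ge d$, any two solutions of~\eqref{eq:WIS} with the same $W$ and deterministic initial values satisfy
\begin{equation}\label{eq:contr}
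\E\big\|\sqrt{Z_t}-\sqrt{Z'_t}\big\|^2\le\big\|\sqrt{Z_0}-\sqrt{Z'_0}\big\|^2.
\end{equation}
\end{theorem}

Weak solutions exist in all cases. By the Yamada--Watanabe theorem (see~\cite{Ku} for a version covering~\eqref{eq:BESM}), pathwise uniqueness therefore implies strong existence and uniqueness in law. Parts (i) and (ii) rest on the following lemma, in which $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{L:bdry}
Let $r\ge0$ and $y\in\R^m$ be continuous adapted processes with
\[
d(r^2)=2r\,a\cdot dW+b\,dt,\qquad dy=\tau\,dW+\beta\,dt,
\]
where $W$ is a finite-dimensional Brownian motion, and set $\theta=(a,b,\tau,\beta)$. Let $r',y',\theta'$ satisfy the same relations, with the same $W$ and $(r'_0,y'_0)=(r_0,y_0)$. Suppose that, up to a stopping time, all these processes are bounded by a constant $K$, and
\[
|a|\ge1/K,\qquad|\theta-\theta'|\le K(|r-r'|+|y-y'|).
\]
Then $(r,y)=(r',y')$ up to that time.
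\end{lemma}

\begin{proof}
We work up to the stopping time, and write $b_Y$ and $\sigma_Y$ for the drift and volatility of a process $Y$. Define
\[
\rho=|r-r'|,\qquad u=r^2-r'^2,\qquad s=r^2+r'^2,\qquad v=y-y',
\]
\[
w=(u,sv),\qquad N=|w|,\qquad R=|(u,v)|,\qquad e=|u|+\sqrt s\,|v|.
\]
Then $\rho^2\le|u|$, $\sqrt s\,\rho\le|u|$, $N+e\le CR$ and $e^2\le CNR$. The hypotheses and the product rule give
\begin{equation}\label{eq:vol}
\sigma_u=2(r-r')a+O(e),\qquad\sigma_{sv}=s\sigma_v+v\otimes\sigma_s=O(e),\qquad|b_w|\le C(\rho+R).
\end{equation}
In particular $|\sigma_w|^2\le CN$. So the second order term in It\^o's formula for $\sqrt{N^2+\eps^2}$ is bounded uniformly in $\eps$, and it vanishes on $\{N=0\}$. By dominated convergence, $N$ is an It\^o process whose coefficients vanish on $\{N=0\}$ and elsewhere satisfy
\[
b_N=\frac{w\cdot b_w}N+\frac{|\sigma_w^\perp|^2}{2N},\qquad|\sigma_N|^2=|\sigma_w|^2-|\sigma_w^\perp|^2.
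\]
Here $\perp$ denotes projection onto the orthogonal complement of $w$. The projection of the first unit vector has length $s|v|/N$. Thus~\eqref{eq:vol} and $\sqrt s\,\rho\le N$ yield $|\sigma_w^\perp|\le C\rho s|v|/N+Ce\le Ce$. We obtain
\[
b_N\le C(\rho+R),\qquad|\sigma_N|^2\ge c\rho^2-CR^2.
\]
Both bounds remain valid on $\{N=0\}$, where $\rho=0$.

Next, $R_\eps=\sqrt{R^2+\eps^2}$ has volatility at most $C(\rho+R)$ and drift at most $C(\rho+R+\rho^2/R_\eps)$. For $0<\eta<1$ let $V=N+\eta R_\eps$, so that $\eta R_\eps\le V\le CR_\eps$. For small $\eta$ we have $|\sigma_V|^2\ge c\rho^2-CR^2$, and hence
\[
b_{\log V}\le C\frac{\rho+R}V+(C\eta-c)\frac{\rho^2}{V^2}+C\frac{R^2}{V^2},
\]
with $c,C$ independent of $\eta$ and $\eps$. Fix $\eta$ with $C\eta<c$. The right side is then bounded by a constant $C'$ independent of $\eps$. Since $V\ge V_0=\eta\eps$, localization and Fatou's lemma give
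\[
\E\log(R_\eps(t)/\eps)\le\E\log(V_t/V_0)\le C't.
\]
Letting $\eps\downarrow0$ shows that $R_t=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:PU}]
(i): Take $r=\det X$ and $y=\Theta(X)$. By~\eqref{eq:BESM} and~\eqref{eq:poly}, these have the form required in Lemma~\ref{L:bdry}. The coefficient $\theta$ is a polynomial in $X$, and $a=\nabla\det(X)$ does not vanish on $E'$. At a diagonal matrix of rank $d-1$, the kernel of $D\Theta$ is spanned by the $(d,d)$ matrix unit, on which $D\det$ is nonzero. So the injective map $(\det,\Theta)$ has injective differential on $E'$, and its inverse is Lipschitz on the image of each compact subset of $E'$. The lemma applies until one of the two solutions leaves such a set. By~\eqref{eq:rank}, solutions never leave $E'$.

(ii): Let $P=\sqrt Z$, $r=\det P$ and $y=Z$. By It\^o's formula,
\[
d(r^2)=2r\adj P\bullet dW+(\alpha-d+1)\|\adj P\|^2dt,
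\]
so $\theta$ is a polynomial in $P$. The differential of $P\mapsto P^2$ on symmetric matrices has eigenvalues $\sigma_i+\sigma_j$. Hence the argument of (i) applies to the map $P\mapsto(\det P,P^2)$.

(iii): It suffices to prove~\eqref{eq:contr}. Let $P_\eps=(Z+\eps\Id)^{1/2}$. From $dZ=\{P_\eps,dP_\eps\}+dP_\eps dP_\eps$, its volatility (evaluated at $B$) and its drift are
\[
V_\eps=T_{P_\eps}(PB+B^\top P),\qquad b_\eps=T_{P_\eps}(\alpha\Id-\E_BV_\eps^2).
\]
In an eigenbasis of $P$, the entries $(V_\eps)_{ij}$, $i\le j$, are independent and centered, with variance at most one. So $\E_BV_\eps^2$ is diagonal with entries at most $d$. As $\alpha\ge d$, the matrix $b_\eps$ is positive semidefinite, and $P_\eps\bullet b_\eps\le\alpha d/2$. It follows that the drift of $\|P_\eps-P'_\eps\|^2$, namely
\begin{equation}\label{eq:drift}
\E_B\|V_\eps-V'_\eps\|^2+2(P_\eps-P'_\eps)\bullet(b_\eps-b'_\eps),
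\end{equation}
is bounded above uniformly in $\eps$.

At almost every time both $P$ and $P'$ are nonsingular. With the skew-symmetric matrix $\omega=2T_PB_a$, the limits as $\eps\downarrow0$ are then
\[
V=B^\top+P\omega,\qquad b=\frac{\alpha-d}2P^{-1}-\frac12\E_B\,\omega P\omega.
\]
The first formula is checked by applying $\{P,\cdot\}$. For the second, use that in an eigenbasis $(\E_BV^2)_{ii}=d-2\sum_{j\ne i}\sigma_i\sigma_j(\sigma_i+\sigma_j)^{-2}$ and $\E_B\omega_{ij}^2=2(\sigma_i+\sigma_j)^{-2}$ for $i\ne j$. Since $V-V'=P\omega-P'\omega'$ is symmetric, its squared norm is the trace of its square. Expanding,
\[
\|V-V'\|^2-(P-P')\bullet(\omega P\omega-\omega'P'\omega')=\tr\big(P(\omega-\omega')P'(\omega-\omega')\big).
\]
The limit of~\eqref{eq:drift} is therefore
\[
-\E_B\big\|P^{1/2}(\omega-\omega')P'^{1/2}\big\|^2-(\alpha-d)\big\|P^{-1/2}(P-P')P'^{-1/2}\big\|^2\le0.
\]
The volatilities $V_\eps$ are bounded, so the martingale part of $\|P_\eps-P'_\eps\|^2$ has mean zero. Fatou's lemma now gives~\eqref{eq:contr}.
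\end{proof}

\begin{remark}
For the equation $dY=-\gamma Ydt+\sqrt{2(1-|Y|^2)}\,dW$ in the closed unit ball, pathwise uniqueness was proved for $\gamma\ge1$ in~\cite{Sw} and for $\gamma>2(\sqrt2-1)$ in~\cite{DeB}. Lemma~\ref{L:bdry}, applied near the sphere with $r^2=1-|Y|^2$ and $y=Y$, gives it for all $\gamma\ge0$.
\end{remark}

\section{Uniqueness in law and the strong Feller property}\label{S:law}

We write $\|\mu-\mu'\|_{\rm TV}=\sup_A|\mu(A)-\mu'(A)|$.

\begin{theorem}\label{T:law}
For every $\delta>0$ and $x\in E$, the martingale problem has exactly one solution law $\P^x$. These laws form a Markov family. There is $\gamma=\gamma(\delta,d)>0$ such that its transition function satisfies
\begin{equation}\label{eq:TV}
\|p_t(x,\cdot)-p_t(y,\cdot)\|_{\rm TV}\le2\big(\|x-y\|/\sqrt t\big)^\gamma,\qquad x,y\in E,\ t>0.
\end{equation}
In particular, the ${\rm BESM}(\delta,d)$ process has a strongly Feller version on all of $E$.
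\end{theorem}

For $x\in E'$, uniqueness follows from Proposition~\ref{P:ex}(ii) and Theorem~\ref{T:PU}, and $x\mapsto\P^x$ is weakly continuous by Proposition~\ref{P:ex}(i). The martingale problem is determined by countably many test functions, because the sets of $f\in\Dcal$ with a given bound on the support and on $|x^{-\top}\bullet\nabla f|$ are separable in $C^2$. Hence regular conditional laws of solutions are solutions. In view of~\eqref{eq:rank}, every solution is thus Markov at positive times, with a transition function $p_t$ that is so far defined on $E'$.

\begin{lemma}\label{L:Doeblin}
There is $\eta>0$ such that $\|p_2(x,\cdot)-p_2(y,\cdot)\|_{\rm TV}\le1-\eta$ for all $x,y\in E'$ with $\|x-y\|\le1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:apriori}(i),(ii), there are a constant $R=R(\delta,d)$ and a time $t\le1$ such that, under both $\P^x$ and $\P^y$, the event $\{X_t\in\Omega,\ \|X_t^{-1}\|\le R,\ \|X_t-x\|\le R\}$ has probability at least $1/2$. It therefore suffices to rule out sequences $x_j,y_j\in\Omega$ with $x_j^{-1}$, $y_j^{-1}$ and $w_j=y_j-x_j$ bounded, and $\|p_1(x_j,\cdot)-p_1(y_j,\cdot)\|_{\rm TV}\to1$.

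We may take $x_j$ diagonal. Along a subsequence, $w_j\to w$, the first $d-n$ entries of $x_j$ tend to infinity for some $0\le n\le d$, and $\Pi x_j\to a\in\Omega_n$. By Lemma~\ref{L:block}, both $0$ and $w$ lie in the connected open set $\{v\in\M^d:a+\Pi v\in\Omega_n\}$, which is read as $\M^d$ if $n=0$. Choose a connected open set $V$, relatively compact in it, that contains $0$ and $w$. By Lemma~\ref{L:block} again, for large $j$ we have $x_j+V\subset\Omega$, and the inverse is bounded on $x_j+V$ uniformly in $j$.

Inside $\Omega$ the process solves~\eqref{eq:SDE}. Fix a closed ball $K\subset V$. For Borel $A\subset K$ and $v\in\{0,w_j\}$, Girsanov's theorem and the Cauchy--Schwarz inequality give
\[
p_1(x_j+v,x_j+A)\ge c\,\P\big(v+W_s\in V\text{ for }s\le1,\ v+W_1\in A\big)^2\ge c'\,{\rm Leb}(A)^2,
\]
with $c'>0$ independent of large $j$. Any Borel set or its complement contains half of $x_j+K$. So the total variation distance stays away from one, a contradiction.
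\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:law}]
Let $x,y\in E'$ and $\rho=\|x-y\|>0$. By Lemma~\ref{L:Doeblin} and scaling, there is a coupling $(\xi,\xi')$ of $p_{2\rho^2}(x,\cdot)$ and $p_{2\rho^2}(y,\cdot)$ with $\P(\xi\ne\xi')\le1-\eta$. Lemma~\ref{L:apriori}(i) gives $\E\|\xi-\xi'\|\le C\rho$, where we take $C\ge1$. By H\"older's inequality, $\E\|\xi-\xi'\|^\gamma\le(1-\eta)^{1-\gamma}(C\rho)^\gamma$. Choose $\gamma\in(0,1)$ with $\theta=(1-\eta)^{1-\gamma}(2C)^\gamma<1$.

Let $A_\eps\le1/\eps$ be the supremum, over $t>0$ and $x,y\in E'$, of
\[
\frac{\|p_t(x,\cdot)-p_t(y,\cdot)\|_{\rm TV}}{\eps+(\rho/\sqrt t)^\gamma}.
\]
If $t\le4\rho^2$, this ratio is at most $2$. Otherwise $t-2\rho^2\ge t/2$, and the Markov property bounds the numerator by
\[
A_\eps\,\E\Big[{\bf1}_{\{\xi\ne\xi'\}}\Big(\eps+\big(2\|\xi-\xi'\|/\sqrt t\big)^\gamma\Big)\Big]\le\theta A_\eps\big(\eps+(\rho/\sqrt t)^\gamma\big).
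\]
Hence $A_\eps\le\max(2,\theta A_\eps)$, that is, $A_\eps\le2$. This proves~\eqref{eq:TV} on the dense set $E'$, and $p_t$ extends to $E$ by continuity.

If $X$ is any solution from $x\in E$ and $s>0$, then $X_{s+t}$ has law $\E\,p_t(X_s,\cdot)$. Letting $s\downarrow0$ shows that $X_t$ has law $p_t(x,\cdot)$. Together with the Markov property at positive times, this determines the law of $X$. Finally, the process of~\cite{La} solves the martingale problem for absolutely continuous initial laws, so $p_t$ is a version of its transition function.
\end{proof}

\section{Starting points of low rank}\label{S:low}

\begin{theorem}\label{T:low}
There is a universal constant $C_0$ with the following property. Let $x\in E$ have rank $d-n$, where $n\ge2$.
\begin{enumerate}
\item If $n\le\delta\le n^2/C_0$, then \eqref{eq:SDE} has no $E$-valued strong solution from $x$, and pathwise uniqueness fails.
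\item If $\delta\ge C_0n^2$, then \eqref{eq:SDE} has a pathwise unique $E$-valued solution from $x$, and it is strong.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:low}
If $\delta\ge C_0d^2$, then \eqref{eq:SDE} has a pathwise unique strong solution from every $x\in E$. If $4C_0\le\delta\le d^2/C_0$, then it has no strong solution from some $x\in E$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{T:PU} and~\ref{T:low}, taking $n=\min(d,\lfloor\delta\rfloor)$ for the second claim.
\end{proof}

We take $C_0>10$, so that $\delta>10$ in both cases and solutions lie in $\Omega$ at all positive times. We may assume that $x$ is diagonal with $\Pi x=0$. Constants other than $C_0$ may depend on $d$ and $\delta$ in this section. For a solution $X$ from $x$, and $t\in\R$, define
\[
U_t=e^{-t/2}\,\Pi X_{e^t},\qquad G_t=e^{t/2}X_{e^t}^{-\top}.
\]
For a second solution $X'$ define $U',G'$ in the same way, and let $D_t=e^{-t/2}(X'_{e^t}-X_{e^t})$. On any time interval on which the two driving Brownian motions have the same increments,
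\begin{equation}\label{eq:OU}
dU=d\widehat W+(\kappa\Pi G-U/2)dt,\qquad dD=-(\kappa GD^\top G'+D/2)dt,
\end{equation}
where $\widehat W$ has the increments of a Brownian motion in $\M^n$.

If $n=d$, then $G=U^{-\top}$, and $U$ is a stationary diffusion in $\Omega_n$ by Theorem~\ref{T:law} and scaling. Its marginal law, the time one law of ${\rm BESM}(\delta,n)$ from $0$, is denoted by $\pi$. The generator of this diffusion together with its linearization is
\[
\Gcal=\tfrac12\Delta_u+(\kappa u^{-\top}-u/2)\bullet\nabla_u-(\kappa u^{-\top}J^\top u^{-\top}+J/2)\bullet\nabla_J,\qquad u\in\Omega_n.
\]
We allow $J$ to range over either $\M^n$ or $\M^d$. A {\em gauge} on one of these spaces is a function
\[
\Lambda(u,J)=\log\|J\|^2+\psi(u,J/\|J\|),\qquad u\in\M^n,\ J\ne0,
\]
where $\psi$ is smooth and vanishes for $u$ outside a compact subset of $\Omega_n$. The next result is proved in Section~\ref{S:Lyap}.

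\begin{proposition}\label{P:Lyap}
For a sufficiently large universal constant $C_0$, the following holds.
\begin{enumerate}
\item If $n\le\delta\le n^2/C_0$, there is a gauge on $\M^n$ with $\int\inf_J\Gcal\Lambda(u,J)\,\pi(du)>0$.
\item If $\delta\ge C_0n^2$, there is a gauge on $\M^d$ with $\int\sup_J\Gcal\Lambda(u,J)\,\pi(du)<0$.
\end{enumerate}
\end{proposition}

Given a gauge, set
\[
H(u,g,g',J)=\tfrac12\Delta_u\Lambda+(\kappa\Pi g-u/2)\bullet\nabla_u\Lambda-(\kappa gJ^\top g'+J/2)\bullet\nabla_J\Lambda.
\]
This function is continuous, homogeneous of degree zero in $J$, and equal to $\Gcal\Lambda$ when $g=g'=u^{-\top}$. It is bounded by $C(1+\|g\|^2+\|g'\|^2)$ and is $C\|g\|$-Lipschitz in $g'$. For a gauge on $\M^d$, \eqref{eq:OU} shows that $\Lambda(U,D)$ has drift $H(U,G,G',D)$. Its volatility $\nabla_u\Lambda$ is bounded.

\begin{lemma}\label{L:blow}
We have $\sup_t\E\|G_t\|^8<\infty$, and the following statements hold.
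\begin{enumerate}
\item As $t\to-\infty$, $(U_t,G_t)$ converges in law to $(u,u^{-\top})$ with $u\sim\pi$.
\item Suppose pathwise uniqueness holds for ${\rm BESM}(\delta,n)$ from $0$. If $X$ and $X'$ have the same driving Brownian motion, then $G_t-G'_t\to0$ in probability as $t\to-\infty$.
\item If $\phi$ is continuous and $|\phi(u,g)|\le C(1+\|g\|^3)$, then almost surely
\[
\lim_{T\to\infty}\frac1T\int_{-T}^0\phi(U_t,G_t)dt=\int\phi(u,u^{-\top})\pi(du).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The moment bound is Lemma~\ref{L:apriori}(iv). Let $X^\lambda_s=\lambda^{-1}(X_{\lambda^2s}-x)$, $W^\lambda_s=\lambda^{-1}W_{\lambda^2s}$ and $G^\lambda_s=(x/\lambda+X^\lambda_s)^{-\top}$. Then
\[
\Pi X^\lambda_s=\Pi W^\lambda_s+\kappa\int_0^s\Pi G^\lambda_r\,dr,\qquad\E\|G^\lambda_s\|^8\le Cs^{-4}.
\]
The pairs $(X^\lambda,W^\lambda)$ are tight by Lemma~\ref{L:apriori}(i). Consider a limit point $(X^0,W^0)$ as $\lambda\downarrow0$, with almost sure convergence by Skorokhod's representation. For each $s>0$, Fatou's lemma and Lemma~\ref{L:block} show that almost surely $\Pi X^0_s\in\Omega_n$ and $G^\lambda_s\to(\Pi X^0_s)^{-\top}$. The moment bound lets us pass to the limit in the integral. So $\Pi X^0$ solves the ${\rm BESM}(\delta,n)$ equation from $0$, and Theorem~\ref{T:law} gives (i). The same argument for $(X^\lambda,X'^\lambda,W^\lambda)$ gives (ii).

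For $s\le t/2$, \eqref{eq:TV} and Lemma~\ref{L:apriori}(i) yield $\E\|p_{t-s}(X_s,\cdot)-p_t(x,\cdot)\|_{\rm TV}\le C(s/t)^{\gamma/2}$. Thus $t\mapsto X_{e^t}$ is exponentially mixing. The variables $\phi(U_t,G_t)$ are bounded in $L^{8/3}$, so their covariances decay exponentially by Davydov's inequality, and the integral in (iii) has variance $O(T)$. Its mean divided by $T$ converges to the stated limit by (i). The Borel--Cantelli lemma gives convergence along $T=j^2$. It also controls the gaps, since the integral of $|\phi|$ over $[-(j+1)^2,-j^2]$ has second moment $O(j^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low}{\rm(i)}]
By the Yamada--Watanabe theorem it suffices to exclude a strong solution $X={\sf F}(W)$. Suppose there is one. Let $W'$ be obtained from $W$ by resampling independently its increments on $[0,e^{-T}]$, and let $X'={\sf F}(W')$. As $T\to\infty$ we have $W'\to W$ in probability, and $W'$ has the law of $W$. By Lusin's theorem,
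\begin{equation}\label{eq:Lusin}
D_t\to0\text{ in probability as }T\to\infty,\text{ for each fixed }t.
\end{equation}
We will contradict this. Note that~\eqref{eq:OU} holds on $[-T,\infty)$, and that the individual laws of $X$ and $X'$ do not depend on $T$.

By Lemma~\ref{L:apriori}(i) and Kolmogorov's criterion, $\|X_s-x\|=O(s^{0.45})$ almost surely as $s\downarrow0$. The Schur complement formula therefore gives, for all sufficiently negative $t$,
\begin{equation}\label{eq:Schur}
\Pi G_t=(U_t-\zeta_t)^{-\top},\qquad\Pi G'_t=(U'_t-\zeta'_t)^{-\top},\qquad\|\zeta_t\|,\|\zeta'_t\|\le e^{t/3}.
\end{equation}
Let $J=\Pi D=U'-U$. Then $dJ=(\kappa(\Pi G'-\Pi G)-J/2)dt$ on $[-T,\infty)$, and under~\eqref{eq:Schur},
\[
\Pi G'-\Pi G=-(\Pi G)(J-\zeta'+\zeta)^\top(\Pi G').
\]
Take the gauge from Proposition~\ref{P:Lyap}(i), and set $h(u,g)=\inf_JH(u,\Pi g,\Pi g,J)$. Let $0<\eps<1$. At times when~\eqref{eq:Schur} holds, $0<\|J\|\le\eps$ and $\|\zeta'-\zeta\|\le\eps\|J\|$, the drift of $\Lambda_t=\Lambda(U_t,J_t)$ is consequently at least
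\[
\ell_t=h(U_t,G_t)-C\eps(1+\|G_t\|^3+\|G'_t\|^3).
\]
By Lemma~\ref{L:blow}(iii), the backward time averages of $\ell$ converge to a constant $\mu$. Fix $\eps$ so small that $\mu>0$ and $\P(\|J_{-T}\|>\eps)\ge0.9$ for all large $T$. The latter is possible because $U_{-T}$ and $U'_{-T}$ are independent and their laws converge to $\pi$, which has no atoms.

Let $\rho=\inf\{t\ge-T:\|J_t\|\le e^{t/4}\}$, and let $M$ be the martingale part of $\Lambda$, stopped at $\rho$. Set $\eta=\min(\mu,1/8)$. There is $K$, independent of $T$, such that with probability at least $0.9$,
\begin{equation}\label{eq:K}
\Big|\int_t^0\ell_s\,ds-\mu|t|\Big|+|M_0-M_t|\le\eta|t|+K,\qquad-T\le t\le0.
\end{equation}
For the integral, apply Lemma~\ref{L:blow}(iii) to $X$ and $X'$ separately. For $M$, which has bounded volatility, sum the exponential maximal inequality over the intervals $[-j,0]\cap[-T,0]$, $j\ge1$.

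Choose $t_0<0$, independent of $T$, so that~\eqref{eq:Schur} holds for all $t\le t_0$ with probability at least $0.9$, and so that
\[
2e^{t_0/12}\le\eps,\qquad|t_0|/4>2K+2\sup|\psi|-2\log\eps.
\]
Suppose the three events of probability at least $0.9$ all occur, and that $\rho\le t_0$. Let $\tau$ be the last time before $\rho$ at which $\|J\|=\eps$. On $[\tau,\rho]$ we have $e^{t/4}\le\|J_t\|\le\eps$, so the drift of $\Lambda$ is at least $\ell$. By~\eqref{eq:K},
\[
\Lambda_\rho-\Lambda_\tau\ge\mu(\rho-\tau)-\eta(|\tau|+|\rho|)-2K\ge-|\rho|/4-2K.
\]
On the other hand, $\Lambda_\rho-\Lambda_\tau\le-|\rho|/2-2\log\eps+2\sup|\psi|$. This is incompatible with the choice of $t_0$. Hence $\P(\|J_{t_0}\|>e^{t_0/4})\ge0.7$ for all large $T$, contradicting~\eqref{eq:Lusin}.
\end{proof}

For part (ii) we first study the two-point motion in the case $n=d$.

\begin{lemma}\label{L:sync}
Let $\delta\ge C_0n^2$, and let $U^u$ solve $dU=d\widehat W+(\kappa U^{-\top}-U/2)dt$ with $U_0=u\in\Omega_n$. Then $\P(\lim_{t\to\infty}\|U^u_t-U^{u'}_t\|=0)>0$ for all $u,u'\in\Omega_n$.
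\end{lemma}

\begin{proof}
{\it Step 1: local stability.} Take the gauge from Proposition~\ref{P:Lyap}(ii) with $d=n$. Let $h=\sup_J\Gcal\Lambda$ and $\int h\,d\pi=-4\mu<0$. The stationary process $U$ is mixing, so $t^{-1}\int_0^th(U_s)ds\to-4\mu$ almost surely. The drift and volatility of $\|U^{-1}\|^2$ are bounded by $C(1+\|U^{-1}\|^4)$, whence $\E\sup_{0\le t\le1}\|U_t^{-1}\|^2<\infty$. By the Borel--Cantelli lemma, $\|U_t^{-1}\|$ grows subexponentially. Fix $u_0$ such that $U=U^{u_0}$ has these two almost sure properties.

For $u\ne u_0$ let $D=U^u-U$, and let $M$ be the martingale part of $\Lambda(U,D)$. Since $M$ has bounded volatility, there is $K\ge1$, independent of $u$, such that with probability at least $3/4$,
\[
\int_0^th(U_s)ds+M_t\le K-3\mu t\quad\text{and}\quad\|U_t^{-1}\|^3\le Ke^{\mu t}\quad\text{for all }t\ge0.
\]
While $\|U^{-1}\|\|D\|\le1/2$, the drift of $\Lambda(U,D)$ is at most $h(U)+C\|U^{-1}\|^3\|D\|$. Choose $\eps$ with $K\eps\le\min(1/2,\mu/C)$. On the above event, and as long as $\|D_t\|\le\eps e^{-\mu t}$, we get
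\[
\log\|D_t\|^2\le\log\|D_0\|^2+2\sup|\psi|+K-2\mu t.
\]
If $\|D_0\|$ is small enough, the level $\eps e^{-\mu t}$ is thus never reached. So there is an open ball $V$ around $u_0$ such that the probability in the lemma is at least $1/2$ for $u,u'\in V$.

{\it Step 2: reaching $V\times V$.} By the Markov property it remains to show that every pair enters $V\times V$ with positive probability. The noise is additive, so solutions that stay in $\Omega_n$ depend continuously on the driving path. It is therefore enough to steer the pair into $V\times V$ with a continuous control. By running the control quickly, we can approximate any path of common translations that keeps both points in $\Omega_n$.

Let $m=u^{-1}(u'-u)$. Since $\det(\Id+m)>0$, the number of eigenvalues of $m$ in $(-\infty,-1]$ is even. By the real Schur decomposition, $m$ is block triangular in some orthonormal basis, with diagonal blocks $m_i$ of two kinds. Either $m_i$ has no eigenvalue in $(-\infty,-1]$, or it is $2\times2$ with both eigenvalues below $-1$. For $s\ge0$ let $h_s$ be block diagonal, with blocks $(1+s)\Id$ in the first case and $\Id\pm s\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the second. In the second case the block of $h_s+m$ has determinant $\det(\Id+m_i)\pm a_is+s^2$ for some $a_i\in\R$, and we choose the sign that makes the middle term nonnegative.

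Then $uh_s$ and $uh_s+u'-u=u(h_s+m)$ stay in $\Omega_n$, and $(uh_s)^{-1}\to0$ as $s\to\infty$. Follow this translation up to a large $s$, and then hold the first point fixed. By~\eqref{eq:OU}, the difference decays exponentially. Once it is small enough, translate the pair to $u_0$ along a path in the connected set $\Omega_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:low}{\rm(ii)}]
{\it Case 1: $n=d$.} By Theorem~\ref{T:law} and Proposition~\ref{P:ex}(ii), the joint law of $(X,W)$ is unique, hence scale invariant. Let $X,X'$ be solutions that are conditionally independent given $W$. Then $(U,U')$ is stationary, so $\P(D_0\ne0,\ D_t\to0\text{ as }t\to\infty)=0$ by Poincar\'e recurrence. Lemma~\ref{L:sync} forces $D_0=0$ almost surely, and thus $X=X'$. Consequently $X$ is a function of $W$. Since the joint law is unique, every solution is this same function of its driving Brownian motion.

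{\it Case 2: $n<d$.} Let $X,X'$ be solutions with the same $W$, and suppose $\P(X\ne X')>0$. The equation for $D$ in~\eqref{eq:OU} is linear, so $D$ vanishes either identically or nowhere. Hence the event $\{X\ne X'\}$ belongs to $\mathcal F_{0+}=\mathcal F_0$, and by conditioning we may assume that it has probability one. With the gauge from Proposition~\ref{P:Lyap}(ii), let
\[
\Xi_T=\frac{\Lambda(U_{-T},D_{-T})-\Lambda(U_0,D_0)}T=-\frac1T\int_{-T}^0H(U,G,G',D)dt-\frac1T\int_{-T}^0\nabla_u\Lambda\bullet d\widehat W.
\]
The variables $\Xi_T$, $T\ge1$, are bounded in $L^2$. Case~1 and Lemma~\ref{L:blow}(i),(ii) give
\[
\liminf_{T\to\infty}\E\,\Xi_T\ge-\int\sup_J\Gcal\Lambda\,d\pi>0.
\]
But $\E\|D_{-T}\|^2\le C$ by Lemma~\ref{L:apriori}(i), so the positive part of $\Xi_T$ tends to zero in probability, and hence in $L^1$. This is a contradiction.
\end{proof}

\section{The Lyapunov functions}\label{S:Lyap}

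We now prove Proposition~\ref{P:Lyap}. All constants in this section, including those in $O(\cdot)$, are universal. We write $\nabla=\nabla_u$ and
\[
\nu=n-1+\delta,\qquad v=n/\nu\le1.
\]
Let $u=OP$ be the polar decomposition of $u\in\Omega_n$. Split $O^\top\Pi J=S+A$ into its symmetric and skew-symmetric parts, and let $\xi=2T_PA$. Then $O\xi$ is the derivative of the polar factor in the direction $\Pi J$. Our gauges are built from
\[
q=\|\xi\|^2,\qquad p=\frac{\|S\|^2+\|J-\Pi J\|^2}\nu,\qquad r=\tr Y^2,\quad\text{where }Y=\xi^\top\xi.
\]
These functions are invariant under the left and right actions of $SO(n)$, so we compute at a diagonal point $u=P$ with entries $\sigma_i$. Set
\[
t_{ij}=\frac1{\sigma_i+\sigma_j},\qquad\tau_i=\sum_{j\ne i}t_{ij}^2,\qquad\beta_{ij}=-\tfrac14(\tau_i+\tau_j-2t_{ij}^2)\xi_{ij},
\]
\[
\omega=2T_PB_a,\qquad\eta_1=T_P\{\xi,B_s\},\qquad\eta_2=T_P\{S,\omega\},\qquad\eta=\eta_1+\eta_2.
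\]
The entries $\omega_{ij}$, $i<j$, are independent with variance $2t_{ij}^2$, and $\eta_1$ is independent of $\omega$ and $\eta_2$.

\begin{lemma}\label{L:polar}
Let $\phi$ be a polynomial on skew-symmetric matrices that is invariant under orthogonal conjugation. Then
\begin{equation}\label{eq:Gphi}
B\bullet\nabla\phi(\xi)=-D\phi(\xi)[\eta],\qquad\Gcal\phi(\xi)=D\phi(\xi)[\beta]+\tfrac12\E_BD^2\phi(\xi)[\eta,\eta].
\end{equation}
Moreover, $B\bullet\nabla\|S\|^2=-\tr(\omega\{S,A\})$, and
\begin{equation}\label{eq:GS}
\begin{split}
\Gcal\|S\|^2={}&\sum_{i\ne j}\Big((\tau_i+t_{ij}^2)A_{ij}^2-(\tau_i-t_{ij}^2)S_{ij}^2-\tfrac12t_{ij}^2(S_{ii}+S_{jj})^2\Big)\\
&-\sum_{i,j}\Big(1+\frac{2\kappa}{\sigma_i\sigma_j}\Big)S_{ij}^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{A:polar}.
\end{proof}

\begin{lemma}\label{L:est}
Suppose $\sqrt\nu/4\le\sigma_i\le2\sqrt\nu$ for all $i$, and let $Q=q+\theta p$ with $0\le\theta\le1$.
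\begin{enumerate}
\item We have $\nu\|\nabla Q\|^2\le Cq(q+p)$ and $cvq-Cp\le\Gcal p\le Cvq-p$. If $n\ge3$ and $J\in\M^n$, then $\Gcal q\ge cvp$.
\item If $|\sigma_i/\sqrt\nu-1|\le\eps/\sqrt n$ for all $i$, where $\eps\le1/2$, then
\begin{align*}
\nu\Gcal q&=q/2+O(\eps q+np),&\nu\|\nabla Q\|^2&=4r+O(\eps q^2+pq),\\
\nu\Gcal r&=r+q^2+O(\eps q^2+npq),&\nu\nabla Q\bullet\nabla r&=8\tr Y^3+O(\eps q^3+pq^2).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $t_{ij}^2\asymp1/\nu$, $\tau_i\asymp v$ and $\|A\|^2\asymp\nu q$. Since $\Gcal\|J-\Pi J\|^2=-\|J-\Pi J\|^2$, the bounds on $\Gcal p$ follow from~\eqref{eq:GS}.

The entries of $N=\{\xi,B_s\}$ have covariances
\begin{equation}\label{eq:cov}
\E_BN_{ij}N_{kl}=\tfrac12(Y_{ik}\Id_{jl}+Y_{jl}\Id_{ik}-Y_{il}\Id_{jk}-Y_{jk}\Id_{il})+\xi_{il}\xi_{kj}+\xi_{ik}\xi_{jl}.
\end{equation}
Hence $\E_B\|\eta_1\|^2=\sum_i\tau_iY_{ii}+\|T_P\xi\|^2$, while $2\xi\bullet\beta=-\sum_i\tau_iY_{ii}+\|T_P\xi\|^2$. The terms of order $vq$ cancel in~\eqref{eq:Gphi}, and we are left with
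\begin{equation}\label{eq:Gq}
\Gcal q=2\|T_P\xi\|^2+\E_B\|\eta_2\|^2.
\end{equation}
For $i\ne j$, the entry $\{S,\omega\}_{ij}=(S_{ii}+S_{jj})\omega_{ij}+\sum_{k\ne i,j}(S_{ik}\omega_{kj}+\omega_{ik}S_{kj})$ is a sum of independent terms. Therefore
\begin{equation}\label{eq:eta2}
\E_B\|\eta_2\|^2\asymp\nu^{-2}\big((n-2)\|S\|^2+(\tr S)^2\big)\le Cvp,
\end{equation}
which gives the lower bound on $\Gcal q$.

Finally, split each gradient into its symmetric part $\nabla_s$ and skew-symmetric part $\nabla_a$, which pair with $B_s$ and $B_a$. Lemma~\ref{L:polar}, with $Dq[\eta]=2\xi\bullet\eta$ and $Dr[\eta]=4(Y\xi)\bullet\eta$, yields
\begin{equation}\label{eq:grad}
\begin{gathered}
\nabla_sq=2\{\xi,T_P\xi\},\qquad\nabla_sr=4\{\xi,T_P(Y\xi)\},\qquad\nabla_sp=0,\\
\|\nabla_aq\|^2+\|\nabla_ap\|^2\le Cpq/\nu,\qquad\|\nabla_ar\|^2\le Cpq^3/\nu.
\end{gathered}
\end{equation}
This implies the bound on $\nabla Q$.

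(ii): Now $t_{ij}=t(1+O(\eps/\sqrt n))$, where $t^2=1/(4\nu)$. So $\nabla_sq=-4tY+O(\eps tq)$ and $\nabla_sr=-8tY^2+O(\eps tq^2)$ in norm. With \eqref{eq:Gq}--\eqref{eq:grad}, this proves all the claims except the one for $\Gcal r$. By~\eqref{eq:Gphi} and~\eqref{eq:eta2},
\[
\Gcal r=4(Y\xi)\bullet\beta+4\E_B\tr(Y\eta_1\eta_1^\top)+2\E_B\tr(\xi\eta_1\xi\eta_1)+O(vpq).
\]
We insert the definition of $\beta$ and~\eqref{eq:cov}. Two of the resulting sums contain an index that appears only in the factors $t_{ij}$, and we keep these as they are. In each of the others, the monomials in $\xi$ and $Y$ have absolute sum $O(q^2)$ by the Cauchy--Schwarz inequality, so every $t_{ij}$ can be replaced by $t$. Up to errors $O(\eps t^2q^2)$, we find
\begin{align*}
4(Y\xi)\bullet\beta&=-2\sum_{i,j,k}Y_{ik}^2t_{ij}^2+4t^2r,\\
4\E_B\tr(Y\eta_1\eta_1^\top)&=2\sum_{i,j,k}Y_{ik}^2t_{ij}t_{kj}+4t^2\big(\tfrac12q^2-r+r\big),\\
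2\E_B\tr(\xi\eta_1\xi\eta_1)&=2t^2(r+q^2-r).
\end{align*}
The two remaining sums add up to $-\sum_{i,j,k}Y_{ik}^2(t_{ij}-t_{kj})^2=O(\eps^2t^2q^2)$. The other terms add up to $4t^2(r+q^2)$, as claimed.
\end{proof}

\begin{lemma}\label{L:conc}
Let ${\mathcal K}=\{u\in\Omega_n:|\sigma_i-\sqrt\nu|\le\sqrt n+3\nu^{1/8}\text{ for all }i\}$. Then $\pi({\mathcal K}^c)\le(2n+2)e^{-\nu^{1/4}/2}$ and $\int\|u^{-1}\|^4\pi(du)\le n^2$.
\end{lemma}

\begin{proof}
Under $\pi$, the matrix $u^\top u$ has the Wishart distribution with $\nu$ degrees of freedom. By the Bartlett decomposition~\cite[Theorem~3.2.14]{Mu}, its law is that of $R^\top R$, where $R$ is upper triangular with independent entries, standard normal above the diagonal, and $R_{ii}^2\sim\chi^2_{\nu-i+1}$. Couple $R$ with the corresponding matrix $R'$ for $m=\lfloor\nu\rfloor$ so that they differ only on the diagonal, with $R_{ii}^2-R_{ii}'^2\sim\chi^2_{\nu-m}$. Then $R-R'$ has operator norm at most $s$, except with probability $2ne^{-s^2/2}$.

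The singular values of $R'$ are distributed as those of an $m\times n$ standard Gaussian matrix. They lie within $\sqrt n+s$ of $\sqrt m$, except with probability $2e^{-s^2/2}$ \cite[Theorem~II.13]{DS}. Taking $s=\nu^{1/8}$ gives the first bound. Each diagonal entry of $(u^\top u)^{-1}$ has the law of $R_{nn}^{-2}$, whose second moment is $1/((\delta-2)(\delta-4))\le1$. This gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Lyap}]
In both cases $\nu\ge\max(C_0,2n-1)$. So for large $C_0$ the hypothesis of Lemma~\ref{L:est} holds on $\mathcal K$. We first construct a function $\Lambda_0$ whose drift has the desired sign on $\mathcal K$.

{\it Case (i).} Let $Q=q+c_1vp$ and $\Lambda_0=\log Q$. For a small universal $c_1>0$, Lemma~\ref{L:est}(i) gives
\[
\Gcal Q\ge cvp+c_1v(cvq-Cp)\ge c_2v^2(q+p).
\]
We have $q\le Q\le q+p$ and $\nu v^2=n^2/\nu\ge C_0/2$. Hence, for large $C_0$,
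\begin{equation}\label{eq:pos}
\Gcal\Lambda_0=\frac{\Gcal Q}Q-\frac{\|\nabla Q\|^2}{2Q^2}\ge\frac{q+p}Q\Big(c_2v^2-\frac C\nu\Big)\ge\frac1\nu\quad\text{on }{\mathcal K}.
\end{equation}

{\it Case (ii).} On $\mathcal K$, Lemma~\ref{L:est}(ii) applies with $\eps=n\nu^{-1/2}+3\sqrt n\,\nu^{-3/8}$, which is small when $C_0$ is large. Let $Q=q+Kvp$, where the universal constant $K$ is chosen below and $C_0$ is so large that $Kv\le1$. Define
\[
\Lambda_0=f(Q,r)=\log Q-2r/Q^2.
\]
The nonzero eigenvalues of $Y$ have even multiplicity. Thus $r\le q^2/2$, so that $1\le Qf_Q\le3$, and $\tr Y^3\le r^{3/2}/\sqrt2$. By continuity we may assume $q>0$. The chain rule reads
\[
\Gcal\Lambda_0=f_Q\Gcal Q+f_r\Gcal r+\tfrac12f_{QQ}\|\nabla Q\|^2+f_{Qr}\nabla Q\bullet\nabla r.
\]
By Lemma~\ref{L:est},
\[
\nu\Gcal\Lambda_0\le\Phi+C\eps+Cnp/Q+Knf_Q(Cvq-p),
\]
where $\Phi=\frac12qf_Q+(r+q^2)f_r+2rf_{QQ}+8f_{Qr}\tr Y^3$. This is a polynomial in $q/Q$ with bounded coefficients. Replacing $Q$ by $q$ changes it by at most $C(1-q/Q)\le Cp/Q$. After this replacement, and with $y=\sqrt{2r}/q$, we have
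\begin{align*}
4\Phi&=-6-4y^2-24y^4+128\,q^{-3}\tr Y^3\le-6-4y^2-24y^4+32y^3\\
&=2-4y^2-8(1-y)^2(1+2y+3y^2)\le2-4y^2-8(1-y)^2\le-\tfrac23.
\end{align*}
Altogether,
\[
\nu\Gcal\Lambda_0\le-\tfrac16+C\eps+CKn^2/\nu+(C-K)np/Q,
\]
with $C$ independent of $K$. Taking $K=C$ and then $C_0$ large, we obtain
\begin{equation}\label{eq:neg}
\Gcal\Lambda_0\le-\frac1{12\nu}\quad\text{on }{\mathcal K}.
\end{equation}

{\it Cutoff.} Fix $\chi_0\in C_c^\infty((0,\infty);[0,1])$ equal to one near $[1/16,4]$. Let $\chi(u)=\det\chi_0(u^\top u/\nu)$ on $\Omega_n$ and $\chi=0$ elsewhere. In both cases
\[
\Lambda=\log\|J\|^2+\chi(u)\big(\Lambda_0-\log\|J\|^2\big)
\]
is a gauge that agrees with $\Lambda_0$ near $\mathcal K$. On the support of $\chi$ we have $\sigma_i\asymp\sqrt\nu$ and $Q\ge c\|J\|^2/\nu^2$. Since $n\le\nu$, the function $\psi$ and its first two derivatives are bounded by $\nu^C$. Hence $|\Gcal\Lambda|\le\nu^C(1+\|u^{-1}\|^2)$ on all of $\Omega_n$. By Lemma~\ref{L:conc} and the Cauchy--Schwarz inequality,
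\[
\int_{{\mathcal K}^c}\sup_J|\Gcal\Lambda|\,d\pi\le\nu^Ce^{-\nu^{1/4}/4}.
\]
For large $C_0$ this is below $1/(24\nu)$, while $\pi({\mathcal K})\ge1/2$. The proposition now follows from~\eqref{eq:pos} and~\eqref{eq:neg}.
\end{proof}

\appendix

\section{Proof of the formulas for the polar factor}\label{A:polar}

Here we prove Lemma~\ref{L:polar}. Only $\Pi J$ enters the statement, so we take $J\in\M^n$. We write $dF\simeq a+b$ if the function $F(u,J)$ satisfies $D_uF[B]=a$ and $\Gcal F=\E_Bb$, where $a$ is linear and $b$ is quadratic in $B$.

Let $\omega(u,B)=O^\top DO(u)[B]$. Differentiating $u=OP$ gives $\{P,\omega\}=O^\top B-B^\top O$, which agrees with the earlier definition at diagonal points. Since $O^\top O=\Id$, the symmetric part of $O^\top\Gcal O$ is $\frac12\E_B\omega^2$. At a diagonal point its skew-symmetric part is invariant under conjugation by all diagonal sign matrices, and therefore vanishes. By equivariance,
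\begin{equation}\label{eq:dO}
dO\simeq O\omega+\tfrac12O\omega^2
\end{equation}
everywhere on $\Omega_n$.

Let a dot denote the derivative with respect to $u$ in the direction $J$, with $B$ fixed. For functions of $u$ alone we have $\Gcal\dot F=(\Gcal F)\dot{}$, so~\eqref{eq:dO} may be differentiated. The product rule for $\xi=O^\top\dot O$ then gives
\[
d\xi\simeq\big([\xi,\omega]+\dot\omega\big)+\tfrac12\big([\omega,[\omega,\xi]]+[\dot\omega,\omega]\big).
\]
To compute $\dot\omega$ at $u=P$, use the curve $u(s)=e^{s\xi/2}(P+sS)e^{s\xi/2}$, whose velocity at $s=0$ is $A+S=J$. By equivariance,
\[
\omega(u(s),B)=e^{-s\xi/2}\,\omega\big(P+sS,\,e^{-s\xi/2}Be^{-s\xi/2}\big)\,e^{s\xi/2},
\]
and differentiating yields $\dot\omega=-\frac12[\xi,\omega]-\eta_1-\eta_2$. Consequently,
\[
d\xi\simeq\big(\tfrac12[\xi,\omega]-\eta\big)+\big(\tfrac14[\omega,[\omega,\xi]]+\tfrac12[\omega,\eta]\big).
\]
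Up to second order in $B$, the right side coincides with
\[
e^{-\omega/2}\big(\xi-\eta+\tfrac18[\omega,[\omega,\xi]]\big)e^{\omega/2}-\xi,
\]
and the conjugation does not affect $\phi$. The matrix $\E_B\omega^2$ is diagonal with entries $-2\tau_i$, and $(\E_B\omega\xi\omega)_{ij}=-2t_{ij}^2\xi_{ij}$. Hence $\frac18\E_B[\omega,[\omega,\xi]]=\beta$, and~\eqref{eq:Gphi} follows.

For the second part, let $M=O^\top J=S+A$, so that $\|S\|^2=\frac12(\|J\|^2+\tr M^2)$. The $\nabla_J$ term of $\Gcal$ moves $M$ with velocity $-\kappa P^{-1}M^\top P^{-1}-M/2$, which produces the last sum in~\eqref{eq:GS}. The other terms act only on $O$. By~\eqref{eq:dO}, the derivative of $\frac12\tr M^2$ in the direction $B$ is $-\tr(\omega M^2)=-\tr(\omega\{S,A\})$, and the contribution to $\Gcal\|S\|^2$ is
\[
\tfrac12\E_B\tr(\omega M\omega M+\omega^2M^2)=\sum_{i\ne j}t_{ij}^2(M_{ij}^2-M_{ii}M_{jj})-\sum_{i,j}\tau_iM_{ij}M_{ji}.
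\]
Substituting $M=S+A$ gives the first sum in~\eqref{eq:GS}. \qed

\end{document}
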